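\documentclass[onecolumn,11pt]{IEEEtran}

\usepackage[T1]{fontenc}
\usepackage{cite}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{bbm}

\newtheorem{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\newcommand{\E}{\mathbb{E}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\acc}{\mathcal{A}_{\eta}}
\newcommand{\est}{\mathsf{est}}
\newcommand{\mean}{\mathsf{mean}}
\newcommand{\DC}{\mathsf{DC}}
\newcommand{\AD}{\mathsf{AD}}
\newcommand{\MSE}{\mathsf{MSE}}
\newcommand{\MMSE}{\mathsf{MMSE}}
\newcommand{\PA}{\mathsf{PA}}
\DeclareMathOperator*{\argmax}{arg\,max}

\begin{document}
\title{Game of Coding: A Short Proof of the\\ Liveness--Accuracy Tradeoff}
\author{Claude}
\date{Autonomous unpublished manuscript}
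\maketitle

\begin{abstract}
Error correction ordinarily requires more honest nodes than adversarial ones. The game of coding of Akbari Nodehi, Cadambe, and Maddah-Ali dispenses with this requirement when the adversary profits from having its report accepted. Their main theorem concerns one honest and one adversarial node. It determines, up to an explicit error term, the largest minimum mean square error that the adversary can cause while being accepted with a prescribed probability. We prove this theorem, under the same assumptions, from two pointwise inequalities and Jensen's inequality. The proof does not identify the optimal estimator, and it does not reduce the adversary's distribution to a special form. It also makes the error term at least four times smaller, and the new term is the best possible one that does not depend on the probability of acceptance.
\end{abstract}

\section{Introduction}
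Redundancy protects data only when enough of it is in honest hands. If two nodes report the same quantity and one of them is adversarial, a data collector (DC) can notice a disagreement but cannot resolve it. The adversary can therefore block every output. In outsourced computation and in blockchain oracles, however, a node is paid only if its report is accepted, so blocking the output has a cost.

Akbari Nodehi, Cadambe, and Maddah-Ali \cite{goc} modeled this situation as the \emph{game of coding}. The DC announces how far apart the two reports may be, and the adversary then chooses the distribution of its noise. Both players want the system to be \emph{live}, meaning that the reports are accepted, but they have opposite preferences about the estimation error. The equilibrium is governed by one family of curves, which give the largest minimum mean square error (MMSE) compatible with each probability of acceptance. The main theorem \cite[Theorem~2]{goc} expresses these curves through a concave envelope. The purpose of the present paper is to give a simpler proof of that theorem.

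\subsection{Background and Motivation}
The proof in \cite{goc} uses nine lemmas and six appendices, and it has two stages. The first stage replaces the optimal estimator by the mean of the two reports. It symmetrizes the adversary's noise, uses the orthogonality principle to identify the optimal estimator away from the ends of the data range, and then bounds the contribution of the ends. The second stage finds the worst noise for the mean. It modifies the noise distribution to restrict its support, modifies it again to fix the probability of acceptance, changes variables, and applies Jensen's inequality.

The theorem is used in \cite{unknown} to learn a threshold against an adversary whose utility is unknown. The framework has also been extended to many nodes \cite{sybil}, to vectors \cite{vector}, and to noise that depends on the data \cite{dependent}; see \cite{tutorial} for a tutorial. These three extensions prescribe the estimator as part of the model, so they do not treat the first stage. For the second stage, \cite{vector} again relies on auxiliary lemmas, proved in four appendices. We know of no earlier proof of the MMSE statement other than the one in \cite{goc}.

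\subsection{Main Contributions of This Paper}
We replace each stage by an inequality about \emph{fixed values} of the noise, and we average only at the end.
\begin{enumerate}
\item For the first stage, we pair each noise realization with its mirror image. The inequality $(\phi+e)^2+(\phi-e)^2\ge 2e^2$ then bounds the error of all estimators at once. The optimal estimator and the orthogonality principle are not needed. There is also no separate boundary estimate, because the error term is read off from the overlap of two intervals.
\item For the second stage, we note that each single value of the adversary's noise gives a point on or below one curve. Jensen's inequality then applies directly to an arbitrary noise distribution. This removes the symmetrization, both modifications of the distribution, and the change of variables.
\item The argument gives the sharp error term. We also include a short proof of the reduction of the equilibrium to these curves \cite[Theorem~1]{goc}. No result of \cite{goc} is assumed.
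\end{enumerate}

Several ingredients are borrowed. The concave envelope, the use of Jensen's inequality, and the extremal noise with at most four atoms are from \cite{goc}. The mirror symmetry appears there inside the orthogonality calculation \cite[Appendix~B]{goc}, and our Lemma~\ref{lem:curve} is a pointwise form of the comparison behind \cite[Lemma~9]{goc}. Bounding a risk by means of two indistinguishable parameter values is the classical two-point method \cite{lecam}. Sliding the two points along a uniform prior is the idea of the Ziv--Zakai bounds \cite{zz,czz}.

\subsection{Organization of The Paper}
Section~\ref{sec:model} recalls the game and Section~\ref{sec:results} states the results. Sections~\ref{sec:proof1} and~\ref{sec:proof2} prove the two theorems, and Section~\ref{sec:conclusion} concludes. The proof of the main theorem, in Section~\ref{sec:proof2}, uses neither Section~\ref{sec:proof1} nor the appendices.

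\subsection{Notation}
Random variables are printed in bold and their values in ordinary type. The indicator of an event is $\mathbbm{1}\{\cdot\}$, and $\argmax$ denotes the set of all maximizers. The \emph{concave envelope} of a function on $[0,1]$ is the smallest concave function that is nowhere below it.

\section{Problem Formulation}\label{sec:model}
We work in the two-node model of \cite{goc}. Fix $M,\Delta>0$. The DC wants to estimate $\bu$, which is uniform on $[-M,M]$, from the reports
\begin{align*}
\by_1=\bu+\bn_1,\qquad \by_2=\bu+\bn_2 .
\end{align*}
A fair coin, hidden from the DC, decides which node is adversarial. Thus $(\bn_1,\bn_2)$ equals $(\bn_h,\bn_a)$ or $(\bn_a,\bn_h)$. The honest noise $\bn_h$ has a symmetric density $f_{\bn_h}$ supported on $[-\Delta,\Delta]$, and its distribution function is strictly increasing on this interval. The adversarial noise $\bn_a$ has an arbitrary distribution $g$ on $\mathbb{R}$, which may have atoms. The coin, $\bu$, $\bn_h$, and $\bn_a$ are independent.

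The DC chooses a threshold $\eta\ge2$ and handles the reports in two steps.
\begin{enumerate}
\item \textbf{Acceptance:} The reports are accepted on the event $\acc\triangleq\{|\by_1-\by_2|\le\eta\Delta\}$. We write $\PA(g,\eta)\triangleq\Pr(\acc)$.
\item \textbf{Estimation:} For a Borel function $\est:\mathbb{R}^2\to\mathbb{R}$, let
\begin{align*}
\MSE(\est,g,\eta)\triangleq\E\big[(\est(\by_1,\by_2)-\bu)^2\mid\acc\big],
\qquad
\MMSE(g,\eta)\triangleq\min_{\est}\MSE(\est,g,\eta).
\end{align*}
One such function is $\mean(y_1,y_2)\triangleq(y_1+y_2)/2$.
\end{enumerate}
These errors are defined when $\PA(g,\eta)>0$, and $g$ always ranges over distributions with this property.

The players receive the utilities $Q_{\AD}(\MMSE,\PA)$ and $Q_{\DC}(\MMSE,\PA)$. The function $Q_{\AD}$ increases strictly in each argument, while $Q_{\DC}$ is non-increasing in the first and non-decreasing in the second. The DC moves first, and the adversary answers with an element of
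\begin{align*}
\mathcal{B}^{\eta}\triangleq\argmax_g\, Q_{\AD}\big(\MMSE(g,\eta),\PA(g,\eta)\big).
\end{align*}
Ties are broken against the DC. Its choice at the Stackelberg equilibrium is therefore
\begin{align}\label{eq:etastar}
\eta^*\triangleq\argmax_{\eta\ge2}\ \min_{g\in\mathcal{B}^{\eta}}\ Q_{\DC}\big(\MMSE(g,\eta),\PA(g,\eta)\big).
\end{align}

\section{Main Results}\label{sec:results}
The tradeoff between liveness and accuracy is described by
\begin{align}\label{eq:c}
c_\eta(\alpha)\triangleq\sup\big\{\MMSE(g,\eta):\ \PA(g,\eta)\ge\alpha\big\},\qquad 0<\alpha\le1 .
\end{align}
In \cite{goc} this supremum is taken to be a maximum, and Appendix~\ref{app:max} confirms that it is one. The first theorem says that $c_\eta$ determines the equilibrium.

\begin{theorem}[{\cite[Theorem~1]{goc}}]\label{thm:reduction}
Let
\begin{align}\label{eq:etahat}
\mathcal{L}_\eta\triangleq\argmax_{0<\alpha\le1}\,Q_{\AD}(c_\eta(\alpha),\alpha),
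\qquad
\hat\eta\triangleq\argmax_{\eta\ge2}\ \min_{\alpha\in\mathcal{L}_\eta}\ Q_{\DC}(c_\eta(\alpha),\alpha).
\end{align}
Then $\eta^*=\hat\eta$.
\end{theorem}

It remains to compute $c_\eta$. For $(\eta-1)\Delta\le z\le(\eta+1)\Delta$, put
\begin{align*}
k_\eta(z)\triangleq\int_{z-\eta\Delta}^{\Delta}f_{\bn_h}(x)\,dx,
\qquad
\nu_\eta(z)\triangleq\int_{z-\eta\Delta}^{\Delta}(x+z)^2f_{\bn_h}(x)\,dx .
\end{align*}
Both functions are continuous, and $k_\eta$ decreases strictly from $1$ to $0$. Hence $h_\eta(q)\triangleq\nu_\eta(k_\eta^{-1}(q))$ is continuous on $[0,1]$, with $h_\eta(0)=0$. Let $h^*_\eta$ be its concave envelope.

\begin{theorem}[Main theorem]\label{thm:main}
For every $\eta\ge2$ and $0<\alpha\le1$,
\begin{align}\label{eq:main}
\frac{h^*_\eta(\alpha)}{4\alpha}-\frac{B^3}{M}\ \le\ c_\eta(\alpha)\ \le\ \frac{h^*_\eta(\alpha)}{4\alpha},
\qquad\text{where } B\triangleq\frac{(\eta+2)\Delta}{2}.
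\end{align}
\end{theorem}

\begin{remark}\label{rem:constant}
Theorem~2 of \cite{goc} is \eqref{eq:main} with $(\eta^2+4)(\eta+2)\Delta^3$ in place of $B^3$. Since $(\eta+2)^2\le2(\eta^2+4)$, we have
\begin{align*}
B^3\le\tfrac14(\eta^2+4)(\eta+2)\Delta^3 ,
\end{align*}
so Theorem~\ref{thm:main} implies it. Appendix~\ref{app:sharp} shows that, whenever $M\ge2B$, the term $B^3/M$ cannot be replaced by any smaller quantity independent of $\alpha$.
\end{remark}

\begin{example}
Let $\Delta=1$ and $\eta=4$, and let $\bn_h$ be uniform. Then $k_4^{-1}(q)=5-2q$, and $h_4(q)=36q-36q^2+\frac{28}{3}q^3$ is already concave on $[0,1]$. Thus $c_4(\alpha)$ lies below $9-9\alpha+\frac73\alpha^2$ by at most $27/M$. The corresponding bound in \cite{goc} is $120/M$.
\end{example}

\section{Proof of Theorem \ref{thm:reduction}}\label{sec:proof1}
Fix $\eta$, order $\mathbb{R}^2$ coordinatewise, and consider
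\begin{align*}
\mathcal{S}\triangleq\big\{(\MMSE(g,\eta),\PA(g,\eta)):\ \PA(g,\eta)>0\big\},
\qquad
\mathcal{C}\triangleq\big\{(c_\eta(\alpha),\alpha):\ 0<\alpha\le1\big\}.
\end{align*}
For every point $x$ of either set, the other set contains a point $x'\ge x$. Indeed, to pass from $\mathcal{S}$ to $\mathcal{C}$ take $\alpha=\PA(g,\eta)$, and to pass from $\mathcal{C}$ to $\mathcal{S}$ take a maximizer in \eqref{eq:c}. So $Q_{\AD}$ has the same supremum on both sets. If $x$ attains this supremum, strict monotonicity forces $x'=x$. The two sets therefore have the same maximizers:
\begin{align}\label{eq:same}
\big\{(\MMSE(g,\eta),\PA(g,\eta)):\ g\in\mathcal{B}^\eta\big\}
=\big\{(c_\eta(\alpha),\alpha):\ \alpha\in\mathcal{L}_\eta\big\}.
\end{align}
For every $\eta$, then, \eqref{eq:etastar} and \eqref{eq:etahat} minimize $Q_{\DC}$ over the same set, and $\eta^*=\hat\eta$. \qed

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof2}
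We first study the error of the mean, then show that no estimator does much better against symmetric noise, and finally combine the two facts.

\subsection{The Error of the Mean}
For $z\in\mathbb{R}$, define
\begin{align*}
p(z)\triangleq\Pr\big(|z-\bn_h|\le\eta\Delta\big),
\qquad
m(z)\triangleq\E\big[(z+\bn_h)^2\,\mathbbm{1}\{|z-\bn_h|\le\eta\Delta\}\big].
\end{align*}
The mean of the reports differs from $\bu$ by $(\bn_a+\bn_h)/2$. Conditioning on $\bn_a$ therefore gives
\begin{align}\label{eq:ratio}
\PA(g,\eta)=\E[p(\bn_a)],
\qquad
\MSE(\mean,g,\eta)=\frac{\E[m(\bn_a)]}{4\,\E[p(\bn_a)]}.
\end{align}

\begin{lemma}\label{lem:curve}
For every $z\in\mathbb{R}$, we have $m(z)\le h_\eta(p(z))$. If $z=\pm k_\eta^{-1}(q)$ with $0\le q\le1$, then $p(z)=q$ and $m(z)=h_\eta(q)$.
\end{lemma}

\begin{proof}
Since $\bn_h$ is symmetric, $p$ and $m$ are even, so let $z\ge0$. As $|\bn_h|\le\Delta$, the condition $|z-\bn_h|\le\eta\Delta$ reduces to $\bn_h\ge z-\eta\Delta$. If $(\eta-1)\Delta\le z\le(\eta+1)\Delta$, this means that $p(z)=k_\eta(z)$ and $m(z)=\nu_\eta(z)=h_\eta(p(z))$, which also proves the second assertion. For larger $z$, we have $p(z)=m(z)=0$. For smaller $z$, we have $p(z)=1$ and
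\[
m(z)=z^2+\E[\bn_h^2]\le(\eta-1)^2\Delta^2+\E[\bn_h^2]=h_\eta(1). \qedhere
\]
\end{proof}

\subsection{The Error of an Arbitrary Estimator}
\begin{lemma}\label{lem:mirror}
If $g$ is symmetric, then $\MMSE(g,\eta)\ge\MSE(\mean,g,\eta)-B^3/M$.
\end{lemma}

\begin{proof}
Let $\be\triangleq(\bn_1+\bn_2)/2$ and $\bd\triangleq(\bn_1-\bn_2)/2$. The reports are $\bu+\be\pm\bd$, the error of the mean is $\be$, and $\acc=\{|\bd|\le\eta\Delta/2\}$. On $\acc$ we have $|\be|\le|\bn_h|+|\bd|\le B$.

The law of $(\bn_1,\bn_2)$ is unchanged by swapping the coordinates, because the coin is fair. It is also unchanged by negating both, because the two noises are independent and symmetric. Doing both shows that $(\be,\bd)$ and $(-\be,\bd)$ have the same law.

Fix an estimator and put $\phi(v,d)\triangleq\est(v+d,v-d)-v$. Its mean square error at fixed noise values $(e,d)$ is, by the substitution $v=u+e$,
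\begin{align}\label{eq:risk}
r(e,d)=\frac1{2M}\int_{e-M}^{e+M}\big(\phi(v,d)+e\big)^2\,dv .
\end{align}
The intervals of integration for $r(e,d)$ and $r(-e,d)$ overlap in length at least $2(M-|e|)$. On the overlap, the two integrands add up to $2\phi(v,d)^2+2e^2\ge2e^2$. Hence
\begin{align}\label{eq:twopoint}
\frac{r(e,d)+r(-e,d)}{2}\ \ge\ e^2-\frac{|e|^3}{M}.
\end{align}
It follows that
\begin{align*}
\MSE(\est,g,\eta)
\overset{(a)}{=}\E\big[r(\be,\bd)\mid\acc\big]
\overset{(b)}{=}\E\Big[\frac{r(\be,\bd)+r(-\be,\bd)}{2}\,\Big|\,\acc\Big]
\overset{(c)}{\ge}\E\big[\be^2\mid\acc\big]-\frac{B^3}{M}.
\end{align*}
Here (a) holds because $\bu$ is independent of $(\be,\bd)$. Step (b) uses the equality of laws and the fact that $\acc$ depends only on $\bd$. Step (c) uses \eqref{eq:twopoint} and $|\be|\le B$.
\end{proof}

\subsection{Converse and Achievability}
\emph{Converse.} Let $g$ be any distribution with $\alpha'\triangleq\PA(g,\eta)\ge\alpha$. Then
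\begin{align}\label{eq:converse}
\MMSE(g,\eta)\le\MSE(\mean,g,\eta)
\overset{(a)}{\le}\frac{\E[h^*_\eta(p(\bn_a))]}{4\alpha'}
\overset{(b)}{\le}\frac{h^*_\eta(\alpha')}{4\alpha'}
\overset{(c)}{\le}\frac{h^*_\eta(\alpha)}{4\alpha}.
\end{align}
Here (a) uses \eqref{eq:ratio}, Lemma~\ref{lem:curve}, and $h_\eta\le h_\eta^*$, and (b) is Jensen's inequality. For (c), concavity and $h^*_\eta(0)\ge0$ give $h^*_\eta(\alpha)\ge\frac{\alpha}{\alpha'}h^*_\eta(\alpha')$. This proves the upper bound in \eqref{eq:main}.

\smallskip
\emph{Achievability.} Every point of the concave envelope of a continuous function on $[0,1]$ lies on a chord, possibly degenerate, of its graph.\footnote{This is the one-dimensional case of \cite[Corollary~17.1.5]{rockafellar}: $h^*_\eta(\alpha)$ is the supremum of $\lambda h_\eta(q_1)+(1-\lambda)h_\eta(q_2)$ over $\lambda,q_1,q_2\in[0,1]$ with $\lambda q_1+(1-\lambda)q_2=\alpha$. The supremum is attained by continuity and compactness. The same fact is used in \cite{goc}.} So there is a random variable $\bq\in[0,1]$, taking at most two values, with $\E[\bq]=\alpha$ and $\E[h_\eta(\bq)]=h^*_\eta(\alpha)$. Let $g^*$ be the law of $\pm k_\eta^{-1}(\bq)$, where the sign is fair and independent of $\bq$. By Lemma~\ref{lem:curve} and \eqref{eq:ratio},
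\begin{align*}
\PA(g^*,\eta)=\alpha,
\qquad
\MSE(\mean,g^*,\eta)=\frac{h^*_\eta(\alpha)}{4\alpha}.
\end{align*}
Since $g^*$ is symmetric, Lemma~\ref{lem:mirror} gives
\begin{align*}
c_\eta(\alpha)\ge\MMSE(g^*,\eta)\ge\frac{h^*_\eta(\alpha)}{4\alpha}-\frac{B^3}{M},
\end{align*}
which is the lower bound in \eqref{eq:main}. \qed

\begin{remark}
The proof also yields the companion results of \cite{goc}. The distribution $g^*$ is the output of \cite[Algorithm~2]{goc}, and \eqref{eq:converse} shows that it is exactly optimal against the mean, as in \cite[Lemma~2]{goc}. Next, let $g\in\mathcal{B}^\eta$ be any best response, symmetric or not, and let $\alpha=\PA(g,\eta)$. Then $\MMSE(g,\eta)=c_\eta(\alpha)$ by \eqref{eq:same}, so \eqref{eq:converse} and \eqref{eq:main} give
\begin{align*}
0\le\MSE(\mean,g,\eta)-\MMSE(g,\eta)\le B^3/M .
\end{align*}
This is \cite[Lemma~3]{goc} with the smaller error term.
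\end{remark}

\section{Conclusion}\label{sec:conclusion}
The tradeoff in the two-node game of coding follows from two facts about fixed noise values. Each value of the adversary's noise gives a point on or below the graph of $h_\eta$, which accounts for the concave envelope. Away from the ends of the data range, a noise realization cannot be distinguished from its mirror image, which accounts for the near-optimality of the mean and for the sharp error term. The second fact relies on the adversary's position being uniformly random. If the DC knew which node was honest, it could keep the error at most $\Delta^2$ for every $\eta$.

\appendices
\section{Attainment of the Supremum in \eqref{eq:c}}\label{app:max}
A noise value with $|z|\ge(\eta+1)\Delta$ is rejected almost surely. Moving all such mass to the point $(\eta+1)\Delta$ changes neither $\PA$ nor $\MMSE$. We may therefore restrict $g$ to the probability measures on $[-(\eta+1)\Delta,(\eta+1)\Delta]$, which form a compact set in the weak topology.

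Since $\bn_h$ has no atoms, dominated convergence shows that $p(z)$ is continuous in $z$. For the same reason, so is $\E[(\est(\by_1,\by_2)-\bu)^2\mathbbm{1}\{\acc\}\mid\bn_a=z]$ whenever $\est$ is bounded and continuous. Hence the set $\{g:\PA(g,\eta)\ge\alpha\}$ is compact, and $g\mapsto\MSE(\est,g,\eta)$ is continuous on it for every such $\est$. The set is nonempty because it contains the point mass at $0$.

Bounded continuous functions are dense in $L^2$ of the law of $(\by_1,\by_2)$ given $\acc$. Thus $g\mapsto\MMSE(g,\eta)$ is the infimum of the continuous functions above. It is therefore upper semicontinuous and attains its maximum. \qed

\section{Sharpness of the Error Term}\label{app:sharp}
Assume $M\ge2B$. We prove the last assertion of Remark~\ref{rem:constant} by showing that
\begin{align}\label{eq:sharp}
\lim_{\alpha\downarrow0}\left(\frac{h^*_\eta(\alpha)}{4\alpha}-c_\eta(\alpha)\right)=\frac{B^3}{M}.
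\end{align}
Write $v=(y_1+y_2)/2$. Consider the estimator that outputs $v$ if $|v|\le M-B$, outputs $v-B$ if $v>M-B$, and outputs $v+B$ if $v<B-M$. For $|e|\le B$, these cases divide the interval in \eqref{eq:risk} into parts of lengths $2(M-B)$, $B+e$, and $B-e$. Hence
\begin{align*}
r(e,d)&=\frac{2(M-B)e^2+(B+e)(e-B)^2+(B-e)(e+B)^2}{2M}\\
&=\Big(1-\frac{2B}{M}\Big)e^2+\frac{B^3}{M}\ \le\ B^2-\frac{B^3}{M}.
\end{align*}
Since $|\be|\le B$ on $\acc$ for every $g$, we obtain $c_\eta(\alpha)\le B^2-B^3/M$ for all $\alpha$.

Now let $z=k_\eta^{-1}(\alpha)$, which tends to $(\eta+1)\Delta$ as $\alpha\downarrow0$. In the integral defining $\nu_\eta(z)$ we have $x+z\ge2z-\eta\Delta\ge0$, so
\begin{align*}
\frac{h^*_\eta(\alpha)}{4\alpha}\ \ge\ \frac{\nu_\eta(z)}{4k_\eta(z)}\ \ge\ \frac{(2z-\eta\Delta)^2}{4}\ \longrightarrow\ B^2 .
\end{align*}
The difference in \eqref{eq:sharp} thus has lower limit at least $B^3/M$. By Theorem~\ref{thm:main} it never exceeds $B^3/M$, which proves \eqref{eq:sharp}. \qed

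\end{document}
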